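# The range of friction and noise induced on a probe by a nonequilibrium medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Langevin equations a given medium can induce on a slow inertial probe. The medium consists of overdamped thermal particles that may be interacting, driven or self-propelled. Either it is in equilibrium, and the Einstein relation holds for all couplings, or it can induce arbitrary profiles of mean force, friction of either sign and positive noise. These profiles are realized exactly, by a one-body coupling potential of arbitrarily small amplitude, however weak the driving. Negative friction therefore has no threshold in general. Translation invariance restores one for driven particles on a ring. There we express the friction through the area and volume of a surface of revolution, and prove, for all coupling strengths, that it can be negative if and only if the work per turn exceeds $2\pi k_BT$. We also find the sharp asymptotics of the most negative friction at large driving.

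*Introduction.* Much of statistical physics consists in replacing an environment by a few coefficients. For a heavy probe these are a mean force, a friction and a noise amplitude. An equilibrium medium cannot supply them independently, since the Einstein relation ties the friction to the noise whatever the coupling [1].

For steady nonequilibrium media, the coefficients have been obtained from response theory and from projection methods [2–4]. Pei and Maes [5] combined the two. They wrote the friction as an entropic part, fixed by the noise, plus a frenetic part, and gave two examples where the sum becomes negative at sufficient activity or shear. Negative drag also occurs for penetrable objects in active fluids [6], and the reduced dynamics has since been extended to finite probe speeds [7].

So far, the sign of the friction has mostly been studied in specific models or to second order in the coupling. Woo, Choi and Rieger [8] give weak-coupling criteria for ideal active baths. Maleki and Maes [9] find weak-coupling thresholds for particles on a deformable circle. Closest to our work, Beyen, Casini and Maes [10] consider a driven three-state medium whose reactivities are made to depend on the probe position. At weak coupling, that dependence adds a friction term of either sign without changing the noise. Two questions remain. What relation between friction and noise survives in a given nonequilibrium medium? And how much driving does negative friction need, when the coupling is arbitrary?

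In this Letter we answer both for overdamped thermal media, with the probe entering only through a potential. We first characterize all reduced dynamics that a fixed medium can produce. We then turn to translation-invariant couplings on a ring, where a sharp threshold appears. Complete proofs are in the Supplementary Material (SM).

*Setup.* We set $k_BT$ and the mobility of the medium particles equal to one. The vector $x\in(\mathbb R/2\pi\mathbb Z)^d$ collects the coordinates of all medium particles. Their propulsion states are collected in $\sigma$, an irreducible finite Markov chain whose generator $Q$ does not depend on positions. With a probe at $q\in\mathbb R$,

$$\dot x=b(x,\sigma)-\nabla U(q,x)+\sqrt2\,\xi,\qquad m\ddot q=F:=-\partial_qU. \tag{1}$$

The smooth force $b$ contains interactions, confinement, driving and self-propulsion. We say that the medium is in equilibrium if $b=-\nabla\Phi(x)$ for a periodic function $\Phi$ independent of $\sigma$, and out of equilibrium otherwise.

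At fixed $q$ the medium has generator $L=\Delta+(b-\nabla U)\cdot\nabla+Q$, pinned stationary density $f$, and current $j=(b-\nabla U)f-\nabla f$. It dissipates the power $\mathcal P=\int j\cdot b$. Here $\int$ includes the sum over $\sigma$.

Under time-scale separation, the reduced dynamics of [5] is

$$m\ddot q=K(q)-\gamma(q)\dot q+\sqrt{2B(q)}\,\xi(t), \tag{2}$$

with $K=\langle F\rangle$ and

$$\gamma=\int_0^\infty\! ds\,\langle F(s);\partial_q\log f\rangle,\qquad B=\int_0^\infty\! ds\,\langle F(s);F(0)\rangle . \tag{3}$$

Averages and covariances refer to the pinned process. The Einstein relation reads $\gamma=B$. We look for the range of the map $U\mapsto(K,\gamma,B)$ at fixed $b$ and $Q$.

*Corrugation method.* At a given $q$, both $\gamma$ and $B$ are quadratic forms in the function $F$. With $\tilde F=F-\langle F\rangle$ and $h=L^{-2}\tilde F$,

$$\gamma=B+\int\tilde F\,(j\cdot\nabla h+f\,Qh). \tag{4}$$

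A potential with a fine corrugation lowers the effective mobility of the medium [11]. Now add to $F$ a part that oscillates in step with the corrugation and has zero local mean. That part adds no noise as the wavelength goes to zero, but it makes the effective mobility depend on the probe position. An equilibrium steady state is insensitive to mobilities, whereas one that carries current is not [12]. The friction thus acquires an extra term that we can choose freely. A potential coupling can in this way imitate the kinetic coupling that is postulated in [10].

This controls the friction at one position. To control it at all positions, we must respect $\partial_qU=-F$ without letting $U$ drift away from the corrugated potential. We let $U(q,\cdot)$ run around a small spiral in function space, an idea borrowed from Nash's isometric embeddings [13].

*General structure.* The outcome is a dichotomy.

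**Result 1.** *An equilibrium medium gives $\gamma=B$ for every coupling. Suppose instead that the medium is out of equilibrium. Let $K_*,\gamma_*$ and $B_*>0$ be smooth functions on $\mathbb R$, with $\gamma_*,\gamma_*',B_*,B_*'$ and $1/B_*$ bounded. Then for every $\varepsilon>0$ there is a smooth coupling*

$$U(q,x)=W(q)+\sum_{a=1}^dU_a(q,x_a),\qquad \sum_a|U_a|<\varepsilon, \tag{5}$$

*such that, exactly and for all $q$,*

$$K(q)=K_*(q),\qquad \gamma(q)=\gamma_*(q),\qquad B(q)=B_*(q). \tag{6}$$

*At every $q$, the dissipated power is within $\varepsilon$ of that of the uncoupled medium.*

The coupling (5) is a sum of one-body terms, also when the medium particles interact. For identical particles it can be taken the same for each. The term $W$ serves only to set the mean force.

Three consequences follow.

First, the decomposition of [5] cannot be supplemented by any further relation or inequality among $K$, $\gamma$ and $B>0$ that holds for all couplings. The entropic part is $B/2$, and the frenetic part is entirely free.

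Second, the Einstein relation has a strong converse. If a medium gives $\gamma\ge0$ for all couplings, it is in equilibrium. This is reminiscent of the characterization of equilibrium states by passivity [14]. Any nonzero driving, however small, can give $K=0$, $\gamma=-1$ and $B=1$ on the whole line.

Third, the violation $\gamma-B$ cannot be bounded in terms of the noise, the coupling amplitude and the mean dissipation. A valid bound must contain finer information on the coupling, as does Tanogami's [4].

*Threshold for absolute negative friction.* The couplings above are not translation invariant. To see what that symmetry changes, we take independent particles on a ring of length $\ell$, driven by a constant force $E>0$ and coupled to the probe through a smooth potential $U(x-q)$. The work per turn is $A=E\ell$, and all quantities are per particle.

We use the functions familiar from tilted periodic potentials [15,16],

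$$I_\pm(x)=\int_0^\infty dy\;e^{-Ey\pm[U(x\pm y)-U(x)]},$$

and put $R=\sqrt{I_+I_-}$. Rotating one period of the graph of $R$ around the $x$-axis gives a surface of area $S$. Let $S_0$ be the lateral area of the cylinder with the same length and enclosed volume. We find

$$\gamma=1-\Big(\frac{S_0}{S}\Big)^2,\qquad A=\int_0^\ell\frac{\sqrt{1+R'^2}}{R}\,dx, \tag{7}$$

and every smooth positive periodic $R$ arises from some $E$ and $U$.

The friction is thus negative exactly when the surface has less area than the cylinder. For $U=0$ we have $R=1/E$, and $A>2\pi$ is the Plateau–Rayleigh condition $\ell>2\pi R$ for the breakup of a liquid jet [17]. That only concerns small deformations. A sphere of equal volume already has less area than the cylinder for $\ell>9R/2$, so the threshold at strong coupling is a separate question.

**Result 2.** *If $A\le2\pi$, then $\gamma>0$ for every nonconstant $U$. If $A>2\pi$, then $\gamma<0$ for some $U$. As $A\to\infty$,*

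$$\inf_U\gamma=-\Big(\frac{\sqrt6}{16}+o(1)\Big)\sqrt A. \tag{8}$$

The asymptotically optimal surface is a spherical bead on a thin thread. Along the bead, the probe exactly cancels the driving force.

An equal mixture of particles driven by $\pm E$ has the same threshold. It is a thermal run-and-tumble medium with the tumbling switched off, and for even $U$ its mean force vanishes, so that negative friction destabilizes the state of rest.

The threshold is special to one dimension. A probe moving at constant speed $u$ feels the force $E-u-V(E-u)$, where $V(E)$ is the mean particle velocity along the drive at pinned probe. Hence $\gamma=1-V'(E)$. On a square torus of side $\ell$, let the probe be a straight hard-walled groove that confines the particle and winds $n$ times along the drive for one transverse turn. Let it carry a potential depending only on the position along the groove. The longitudinal motion is then the ring problem with work $nA$ per turn, and projection onto the drive gives

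$$\gamma=1-\frac{n^2}{n^2+1}\,\big(1-\gamma_{\rm ring}\big).$$

By (8), this can be made negative for every $A>0$.

*Conclusion.* For overdamped thermal media, we have found all Langevin equations (2) that can be induced on a one-dimensional probe, within the regularity stated in Result 1. An arbitrarily small departure from equilibrium removes every constraint between friction and noise. For translation-invariant couplings to a driven ring, negative friction costs more than $2\pi k_BT$ per turn, and that constant is sharp.

Result 1 concerns the coefficients (3). Its couplings are small in amplitude but vary on short scales, so (2) is expected to describe the motion only for correspondingly slow probes. We have not treated athermal media, multidimensional probes, or the translation-invariant threshold at nonzero tumbling rate.

---

# Supplementary Material

## I. Friction and noise as quadratic forms

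The pinned process is elliptic in $x$ and irreducible on a compact space. It therefore has a unique smooth positive stationary density, and $L$ is invertible on functions of zero mean.

Put $g=L^{-1}\tilde F$ and $h=L^{-1}g$, both of zero mean. Then (3) becomes

$$B=-\langle\tilde Fg\rangle=-\langle gLg\rangle,\qquad \gamma=-\int g\,\partial_qf .$$

The first expression is the Dirichlet form of $g$, so $B>0$ unless $F$ is constant.

Differentiating $L^\dagger f=0$ in $q$ gives $L^\dagger\partial_qf=\nabla\cdot(f\nabla F)$. Hence

$$\gamma=-\int h\,\nabla\cdot(f\nabla F)=-\int\tilde F\,\nabla\cdot(f\nabla h).$$

Since $\nabla\cdot(f\nabla h)=fg-fQh-j\cdot\nabla h$, Eq. (4) follows. We write $\gamma_U(F)$ and $B_U(F)$ for these quadratic forms. They are unchanged when a constant is added to $F$, and they depend smoothly on the parameters of any smooth family of potentials.

Let $\pi_\sigma$ be the stationary law of $Q$. In equilibrium $f\propto\pi_\sigma e^{-\Phi-U}$, so $\partial_q\log f=\tilde F$ and $\gamma=B$.

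Out of equilibrium, the uncoupled medium has dissipation $\mathcal P_0>0$. Indeed, at $U=0$ we have $b=j/f+\nabla\log(f/\pi_\sigma)$ and $\nabla\cdot j=Q^\dagger f$, so that

$$\mathcal P_0=\int\frac{|j|^2}{f}-\int\log\frac f{\pi_\sigma}\;Q^\dagger f .$$

The second contribution is nonnegative at each $x$, because relative entropy decreases under $Q$. If $\mathcal P_0=0$, then $j=0$ and $Q^\dagger f=0$. It follows that $f=\pi_\sigma\rho(x)$ and $b=\nabla\log\rho$, which is equilibrium.

## II. The corrugation limit

Fix $0<\nu<1$ and let $r(y)=1+\nu\cos y$. With $[\,\cdot\,]_y$ the average over a period, put $\kappa=1/[1/r]_y=\sqrt{1-\nu^2}$. Let $\psi$ be the multiple of $1/r-1$ for which

$$[r\psi]_y=0,\qquad \kappa\,[\psi/r]_y=1. \tag{S1}$$

It exists because $[r^{-2}]_y\ge[r^{-1}]_y^2>[r^{-1}]_y$.

For integer $k$ and smooth functions $F_0(x)$, $\chi_a(x_a)$, consider

$$U_k=-\sum_a\log r(kx_a),\qquad F_k=F_0+\sum_a\chi_a(x_a)\,\psi(kx_a).$$

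Let $n$ be the stationary density of $\bar L=\kappa(\Delta+b\cdot\nabla)+Q$, and let $J=\kappa(bn-\nabla n)$. In this section, $\tilde F_0=F_0-\int nF_0$, $g=\bar L^{-1}\tilde F_0$ and $h=\bar L^{-1}g$. Define

$$\bar B=-\int n\tilde F_0g,\qquad \bar\gamma=\bar B+\int\tilde F_0\,(J\cdot\nabla h+nQh),\qquad \Psi_a[F_0]=\{J_a\partial_ah\}_a .$$

Here $\{\cdot\}_a$ denotes the sum over $\sigma$ and the integral over all coordinates except $x_a$. We prove that, as $k\to\infty$,

$$B_{U_k}(F_k)\to\bar B(F_0),\qquad \gamma_{U_k}(F_k)\to\bar\gamma(F_0)+\sum_a\int\chi_a\,\Psi_a[F_0]\,dx_a, \tag{S2}$$

and that $\mathcal P\to\int J\cdot b$.

### A. Corrector estimate

The estimate below is standard in homogenization [18]; we include the short proof.

The weight $w_k=e^{-U_k}$ is bounded above and below, uniformly in $k$, and converges weakly to $1$. For a vector field $Z$, define $Z^k$ by $Z^k_a=\kappa Z_a/r(kx_a)$.

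Suppose that $v_k\rightharpoonup v$ in $H^1$ and $c_k\to c$ in $L^2$. Put $Y_k=\nabla v_k-c_k$ and $Y=\nabla v-c$, and suppose that $\nabla\cdot(w_kY_k)$ is bounded in $L^2$. Then

$$\|Y_k-Y^k\|_2\to0,\qquad\text{and hence}\qquad w_kY_k\rightharpoonup\kappa Y. \tag{S3}$$

To see this, take a smooth $Z$ and a periodic $\omega$ with $\omega'=\kappa/r-1$. The function

$$\phi_k=v_k-v-k^{-1}\sum_a\omega(kx_a)Z_a$$

tends to zero in $L^2$, and $\nabla\phi_k=(Y_k-Z^k)-(Y-Z)+o(1)$ in $L^2$.

The field $w_kZ^k$ has bounded divergence, because its $a$-th component does not contain $r(kx_a)$. Integration by parts then gives $\int w_k(Y_k-Z^k)\cdot\nabla\phi_k\to0$. It follows that $\limsup\|Y_k-Z^k\|_2\le C\|Y-Z\|_2$. Letting $Z\to Y$ in $L^2$ proves (S3).

### B. Stationary density and Poisson equation

Write the pinned density for $U_k$ as $f_k=w_kn_k$. For each $\sigma$,

$$\nabla\cdot\big(w_k(\nabla n_k-bn_k)\big)+w_kQ^\dagger n_k=0 .$$

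Multiplying by $n_k$ and integrating gives $\|\nabla n_k\|_2\le C\|n_k\|_2$. We also have $\|n_k\|_1\le C$ and the interpolation inequality $\|n_k\|_2\le\theta\|\nabla n_k\|_2+C_\theta\|n_k\|_1$ for every $\theta>0$. Thus $n_k$ is bounded in $H^1$.

By (S3) with $c_k=bn_k$, each limit point is a normalized solution of $\bar L^\dagger n=0$, which is unique. Therefore

$$n_k\to n,\qquad j_{k,a}-\frac{w_kJ_a}{r(kx_a)}\to0\qquad\text{in }L^2. \tag{S4}$$

In particular $j_k\rightharpoonup J$, which gives the limit of $\mathcal P$.

The pinned generator is $L_kv=w_k^{-1}\nabla\cdot(w_k\nabla v)+b\cdot\nabla v+Qv$. Suppose that $L_kv_k=s_k$ and $\int f_kv_k=0$, where $s_k$ is bounded in $L^2$ and $w_ks_k\rightharpoonup s$. The energy estimate gives $\|\nabla v_k\|_2\le C(\|v_k\|_2+\|s_k\|_2)$.

If $\|v_k\|_2$ is bounded, (S3) shows that each limit point solves $\bar Lv=s$ with $\int nv=0$. If it were unbounded, a subsequence of $v_k/\|v_k\|_2$ would converge in $L^2$ to a nonzero solution of $\bar Lv=0$, $\int nv=0$. There is no such solution. Hence

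$$v_k\to v=\bar L^{-1}s,\qquad \nabla v_k-(\nabla v)^k\to0\qquad\text{in }L^2. \tag{S5}$$

### C. Limit of the friction and the noise

By (S1) and (S4), the bounded functions $w_k\tilde F_k$ converge weak-$*$ to $\tilde F_0$. Applying (S5) twice gives $g_k\to g$ and $h_k\to h$. The products $n_kg_k$ and $n_kQh_k$ then converge in $L^1$. This proves the first limit in (S2), and shows that the $Q$-term of (4) tends to $\int\tilde F_0\,nQh$.

For the current term, (S4) and (S5) give

$$j_k\cdot\nabla h_k-\sum_a\frac{\kappa\,w_k}{r(kx_a)^2}\,J_a\partial_ah\to0\quad\text{in }L^1 .$$

The oscillating factor $\kappa w_k/r(kx_a)^2$ has average $1$. After multiplication by $\psi(kx_c)$, its average is $\delta_{ac}$ by (S1). Multiplying by $\tilde F_k$ and integrating yields the second limit in (S2).

## III. Construction of the coupling

We assume from now on that the medium is out of equilibrium, and we fix $M>\sup|\gamma_*/B_*|$.

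### A. Two planes of forces with opposite friction

We first show that at $\kappa=1$ the linear map $F_0\mapsto\Psi[F_0]=(\Psi_a[F_0])_a$ has infinite rank on forces of the form $F_0=\sum_a\zeta(x_a)$. We may use complex $\zeta$, and we take $\zeta(y)=e^{\mathrm i\lambda y}$ with large integer $\lambda$.

At $\kappa=1$,

$$\bar L(e^{\mathrm i\lambda x_a}\phi)=e^{\mathrm i\lambda x_a}\big(-\lambda^2+\mathrm i\lambda(2\partial_a+b_a)+\bar L\big)\phi .$$

Solving order by order in $1/\lambda$, twice, gives

$$h=\lambda^{-4}\sum_ae^{\mathrm i\lambda x_a}\Big(1+\frac{2\mathrm i\,b_a}{\lambda}+\dots\Big).$$

The coefficients are smooth and independent of $\lambda$. By elliptic regularity, the remainder is smaller in $C^1$ than any prescribed power of $1/\lambda$ once enough terms are kept. The means that must be subtracted decay faster than any power.

In $\Psi_a$, the terms containing $e^{\mathrm i\lambda x_c}$ with $c\ne a$ are integrated over $x_c$ and are likewise negligible. With $j$ the current of the uncoupled medium, we obtain

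$$\Psi_a=e^{\mathrm i\lambda x_a}\Big(\mathrm i\lambda^{-3}\{j_a\}_a-2\lambda^{-4}\{j_ab_a\}_a+O(\lambda^{-5})\Big). \tag{S6}$$

Since $\sum_a\int\{j_ab_a\}_a\,dx_a=\mathcal P_0>0$, the two coefficients cannot both vanish identically for all $a$. For some $a$, the normalized functions $\Psi_a/\|\Psi_a\|_2$ therefore tend weakly to zero. This is impossible in a finite-dimensional space, so the rank is infinite.

Choose a real two-dimensional space $\Pi$ of such forces on which $\Psi$ is injective. By continuity in $\kappa$, we can fix $\nu>0$ so small that $\Psi$ is still injective on $\Pi$, that $d\,|\log(1-\nu)|<\varepsilon/2$, and that $|\int J\cdot b-\mathcal P_0|<\varepsilon/2$.

For $F_0\in\Pi$, put

$$F_k^\pm=F_0\pm t\sum_a\Psi_a[F_0](x_a)\,\psi(kx_a).$$

These depend linearly on $F_0$ and span two planes $\Pi_\pm$. By (S2), as quadratic forms on $\Pi$,

$$B_{U_k}(F_k^\pm)\to\bar B(F_0),\qquad \gamma_{U_k}(F_k^\pm)\to\bar\gamma(F_0)\pm t\,\|\Psi[F_0]\|_2^2 .$$

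Taking first $t$ and then $k$ large, we get $|\mathcal P-\mathcal P_0|<\varepsilon/2$ and

$$\pm\gamma_{U_k}(F)>M\,B_{U_k}(F)\qquad\text{for }F\in\Pi_\pm\setminus\{0\}. \tag{S7}$$

All these functions are sums of one-coordinate terms, and they share any permutation symmetry of the medium.

### B. The spiral

Let $F^1,F^2$ be a basis of $\Pi_-$ and $F^3,F^4$ a basis of $\Pi_+$. For $z\in\mathbb R^4$, put $U_z=U_k-\sum_iz_iF^i$. On a small ball $|z|\le z_0$, the inequalities (S7) persist, and the bounds of Result 1 on the amplitude and the dissipation hold.

A path $z(q)$ produces the force $\sum_iz_i'F^i$. We write $\gamma_z(X)$ and $B_z(X)$ for the quadratic forms evaluated at $U_z$ and $\sum_iX_iF^i$. We need a path that stays in the ball and satisfies $\gamma_z(z')=\gamma_*(q)$ and $B_z(z')=B_*(q)$.

For an angle $\varphi$, consider

$$X_s=\big((1-s)\cos\varphi,\ (1-s)\sin\varphi,\ s\cos3\varphi,\ s\sin3\varphi\big).$$

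The function $s\mapsto B_*(q)\gamma_z(X_s)-\gamma_*(q)B_z(X_s)$ is a polynomial of degree at most two. By (S7), it is negative at $s=0$ and positive at $s=1$. It has exactly one root in $(0,1)$, which is simple and hence depends smoothly on $(z,q,\varphi)$.

At that root $B_z(X_s)>0$. Otherwise a nonzero element of $\Pi_-$ and one of $\Pi_+$ would differ by a constant, contradicting (S7). Multiplying $X_s$ by a positive factor, we obtain a smooth field $X(z,q,\varphi)$ with

$$\gamma_z(X)=\gamma_*(q),\qquad B_z(X)=B_*(q),\qquad X(z,q,\varphi+\pi)=-X(z,q,\varphi). \tag{S8}$$

The matrix $G(z,q)=\int_0^{2\pi}XX^{\mathsf T}d\varphi$ is positive definite. Indeed, if $\alpha\cdot X=0$ for all $\varphi$, then $\alpha_1\cos\varphi+\alpha_2\sin\varphi$ and $\alpha_3\cos3\varphi+\alpha_4\sin3\varphi$ have the same zeros. Each either vanishes identically or has two, respectively six, zeros, so $\alpha=0$.

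The field $X$ depends on $q$ only through $(\gamma_*,B_*)$, which stays in a compact set and has bounded derivative. Therefore $G\ge g_0>0$ uniformly, and $X$ is bounded and uniformly Lipschitz. We reduce $z_0$ so that $|z\cdot X|\le1/2$.

For small $\delta>0$, solve

$$\frac{dz}{dq}=X(z,q,\varphi),\qquad \frac{d\varphi}{dq}=\frac1{\delta\,(1-z\cdot X)} . \tag{S9}$$

During one turn of $\varphi$, both $q$ and $z$ change by $O(\delta)$. By (S8), $\int_0^{2\pi}X\,d\varphi=0$ at fixed $(z,q)$. The change of $z$ over one turn is thus

$$\delta\int_0^{2\pi}(1-z\cdot X)\,X\,d\varphi=-\delta\,Gz+O(\delta^2).$$

After one turn, the norm of $z$ is at most $(1-g_0\delta)|z|+C\delta^2$. A solution that starts at $z=0$ therefore satisfies $|z|\le C'\delta<z_0$ at all later $q$.

Start such solutions at $q=-1,-2,\dots$ and extract a locally uniformly convergent subsequence, with $\varphi$ taken modulo $2\pi$. The limit is a smooth solution of (S9) on all of $\mathbb R$ that stays in the ball.

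By (S8), the coupling $U_{z(q)}$ has friction $\gamma_*$ and noise $B_*$. Adding $W(q)$ changes neither of them, and the choice $W'=\langle\sum_iz_i'F^i\rangle-K_*$ gives $K=K_*$. This proves Result 1.

## IV. Driven particles on a ring

### A. Surface of revolution

We take $q=0$. The functions $I_\pm$ are the unique periodic solutions of

$$I_+'=(E-U')I_+-1,\qquad I_-'=-(E-U')I_-+1, \tag{S10}$$

and $f\propto I_+$. Here $F=U'$ and $\partial_qf=-f'$, so Section I gives $\gamma=-\int fg'$.

The equation $Lg=U'-\langle U'\rangle$ says that $p=1+g'$ satisfies $p'+(E-U')p=\text{const}$. Hence $p=\ell I_-/\int I_-$, and

$$1-\gamma=\frac{\ell\int I_+I_-}{\int I_+\int I_-}. \tag{S11}$$

The right-hand side is the known differential mobility $V'(E)$ [16].

From (S10), $(I_+I_-)'=I_+-I_-$. Writing $I_\pm=Re^{\pm\vartheta}$, this becomes $R'=\sinh\vartheta$. It follows that $\int I_\pm\,dx=\int R\,ds$, where $ds=\sqrt{1+R'^2}\,dx$ is the arclength. Both equations in (S10) then reduce to

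$$E-U'=\vartheta'+\frac{\cosh\vartheta}{R}. \tag{S12}$$

Integrating over a period gives $A=\int ds/R$. Conversely, any smooth positive periodic $R$ defines $E>0$ and a periodic $U$ through (S12), and $Re^{\pm\vartheta}$ then solve (S10).

Equation (S11) now reads

$$1-\gamma=\frac{\ell\int R^2dx}{\big(\int R\,ds\big)^2}, \tag{S13}$$

which is (7). Both $A$ and $\gamma$ are invariant under a common rescaling of $x$ and $R$.

### B. The threshold

Parametrize the curve by $dt=ds/R$, so that $t$ has period $A$. Dots denote $t$-derivatives, $[\,\cdot\,]$ is the average over $t$, and $M_n=[R^n]$. With $c=dx/ds=(1-\dot R^2/R^2)^{1/2}$, Eq. (S13) becomes

$$1-\gamma=\frac{[Rc]\,[R^3c]}{M_2^2}.$$

Put $X=[\dot R^2/R]$ and $Y=[R\dot R^2]$. The Cauchy–Schwarz inequality gives

$$[Rc]^2\le M_1(M_1-X),\qquad [R^3c]^2\le M_3(M_3-Y),$$

as well as

$$\sqrt{(M_1-X)(M_3-Y)}\le\sqrt{M_1M_3}-\sqrt{XY},\qquad \sqrt{XY}\ge[\dot R^2].$$

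With $H=M_1M_3/M_2^2$, these combine to

$$1-\gamma\le H-\sqrt H\;\frac{[\dot R^2]}{M_2}. \tag{S14}$$

We next use the sharp Sobolev inequality on the circle [19]. For $2\pi$-periodic $v\in H^1$ and $2<p<\infty$, it states that $[|v|^p]^{2/p}-[v^2]\le(p-2)[\dot v^2]$. Taking $p=4$ and rescaling to period $A$,

$$[\dot R^2]\ge\frac12\Big(\frac{2\pi}{A}\Big)^2\big(\sqrt{M_4}-M_2\big). \tag{S15}$$

The reflection $v\mapsto2R\,[Rv]/M_2-v$ is an isometry of $L^2$. Applying it to $v=R^2$ and pairing with the constant function $1$ gives $2M_1M_3/M_2-M_2\le\sqrt{M_4}$, a case of Buzano's inequality. Equivalently,

$$\sqrt{M_4}-M_2\ge2M_2(H-1). \tag{S16}$$

From (S14)–(S16),

$$\gamma\ge(H-1)\Big[\Big(\frac{2\pi}{A}\Big)^2\sqrt H-1\Big].$$

By Cauchy–Schwarz, $H>1$ unless $R$ is constant, and by (S12) a constant $R$ means a constant $U$. This proves $\gamma>0$ for $A\le2\pi$.

For the converse, take $U=\nu\cos(2\pi x/\ell)$ and put $a=A/2\pi$. Evaluating $\gamma=\langle F'h'\rangle$ from Section I with the free generator gives

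$$\gamma=\frac{\nu^2}{2}\,\frac{1-a^2}{(1+a^2)^2}+O(\nu^3).$$

This is negative for small $\nu$ when $A>2\pi$.

### C. The most negative friction

Let $A>1$ and rescale so that $\int R\,ds=1$. Put $\theta=A^{-1/4}$ and $\tau=\int_{R>\theta}R\,ds$. Splitting the curve at height $\theta$ and using Cauchy–Schwarz on the lower part,

$$\ell\le\int_{R\le\theta}ds+\int_{R>\theta}ds\le\sqrt{A(1-\tau)}+A^{1/4}.$$

Since $\int R^2dt=1$, we have $\min R\le A^{-1/2}<\theta$. Cutting the period at that minimum, the profile $(R-\theta)_+$ generates a bounded body with surface area at most $2\pi\tau$. The isoperimetric inequality in $\mathbb R^3$ gives

$$\int(R-\theta)_+^2\,dx\le\frac{\sqrt2}{3}\,\tau^{3/2}.$$

Using $R^2\le(R-\theta)_+^2+2\theta R$ in (S13), we find

$$1-\gamma\le\Big(\sqrt{A(1-\tau)}+A^{1/4}\Big)\Big(\frac{\sqrt2}{3}\tau^{3/2}+2A^{-1/4}\Big)\le\frac{\sqrt6}{16}\sqrt A+O(A^{1/4}),$$

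because $\sqrt{1-\tau}\,\tau^{3/2}$ has maximum $3\sqrt3/16$, attained at $\tau=3/4$.

For the opposite bound, take a unit sphere on a cylindrical thread of radius $\rho=\sqrt{2/(3A)}$, and round off the two junctions. The sphere contributes $O(\log A)$ to $\int ds/R$. We choose the length of the thread so that $\int ds/R=A$ exactly. Then

$$\ell\sim\rho A=\sqrt{2A/3},\qquad \int R\,ds\to2+\frac23,\qquad \int R^2dx\to\frac43 .$$

Equation (S13) gives $1-\gamma\sim\frac{3}{16}\sqrt{2A/3}=\frac{\sqrt6}{16}\sqrt A$. Rescaling the profile to the given ring length proves (8) and completes the proof of Result 2.

On the sphere, $R=\sqrt{1-x^2}$ and $\vartheta=-\operatorname{artanh}x$, so the right-hand side of (S12) vanishes. This is the cancellation of the driving force mentioned in the main text.
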